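\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\numberwithin{equation}{section}

\title[Real zeros of fewnomial systems with random spectra]{Expected number of real zeros for fewnomial systems with random spectra}
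\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $n$ independent Kostlan polynomials of degree $d$ in $n+1$ variables, and keep in each of them only $t$ monomials, chosen at random. How many real zeros does the system have on average? This question appears in the problem list of the 2003 AIM workshop on amoebas, and we answer it in every dimension. The expectation has order $\min\{t,d^{n/2}\}$. For fixed $t$ we identify its limit as $d\to\infty$. For $t\to\infty$ we find its asymptotics, uniformly in $d$: it is an explicit multiple of $t$ when $t\ll d^{n/2}$, and it reaches the Shub--Smale value $d^{n/2}$ exactly when $t\gg d^{n/2}$. The proof compares the Adler--Taylor metric of a fewnomial with the round metric. The two are not proportional, and the eigenvalues of the first with respect to the second are governed by a Poisson process.
\end{abstract}
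\maketitle

\section{Introduction}
\subsection{Overview}
We determine the expected number of real zeros in the ensemble of fewnomials with random exponents and Kostlan coefficients. The best bound known to us for this ensemble, due to Erg\"ur, Telek and Tonelli-Cueto \cite{ETT}, has order $t^{2n}$ in the number $t$ of monomials. We show that the growth is linear in $t$, in every dimension, until it saturates at $t\approx d^{n/2}$.

This is a consequence of a more precise statement, which gives the density of the zeros for the whole range of $t$ and $d$. Its proof compares two metrics pointwise, as does the treatment of non-isotropic Gaussian fields by Pistolato and Stecconi \cite{PS}.

\subsection{Motivations}
\subsubsection{Random fewnomials}
By Khovanskii's theorem \cite{Kho}, the number of nondegenerate positive solutions of a polynomial system is bounded in terms of the numbers of variables and monomials. The bound is exponential in the latter, and it is believed to be far from the truth. In the dense case, the typical behavior is known: an orthogonally invariant Kostlan system of $n$ equations of degree $d$ has $d^{n/2}$ real zeros on average \cite{Kos,SS}.

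The list \cite{AIM} asks for the fewnomial version of this result. One picks the \emph{spectrum} of each equation, i.e., its set of exponents, at random among the lattice points of the dilated simplex. One then picks the coefficients from the $O(n+1)$ ensemble, and asks for the expected number of real zeros. Shiffman and Zelditch \cite{SZ} treated the complex counterpart, for fixed $t$ and $d\to\infty$. As far as we know, the real question has remained open.

\subsubsection{Two metrics}
A unit variance Gaussian field $f$ induces the Adler--Taylor metric $g^f=\E[df\otimes df]$, see \cite{AT}. In \cite[Theorem 1.2]{PS}, the expected Lipschitz--Killing curvatures of the excursion sets of $f$ are computed, in dimension three, for a metric $g$ unrelated to $g^f$. The area and mean curvature terms involve no derivative of $g^f$. They are pointwise functions of the eigenvalues $a_i$ of $g^f$ with respect to $g$. For the area, this function is
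\begin{equation}\label{eq:E2}
E_2(a_1,\dots,a_n)=\E\big(a_1\gamma_1^2+\dots+a_n\gamma_n^2\big)^{1/2},\qquad \gamma_i\ \text{i.i.d. } \mathcal N(0,1).
\end{equation}
For a Kostlan polynomial and the round metric, all the $a_i$ equal $d$. Once monomials are deleted, they become random, unequal and rapidly varying. We will see that only their law at a single point matters, and that the answer can be expressed through the mean of \eqref{eq:E2}.

\subsection{Setting and main results}
Let $n,d\ge1$ and
\[
\Lambda=\{\alpha\in\N^{n+1}:\alpha_0+\dots+\alpha_n=d\},\qquad M=|\Lambda|=\tbinom{d+n}{n},\qquad 2\le t\le M .
\]
Let $S_1,\dots,S_n$ be independent and uniformly distributed among the subsets of $\Lambda$ with $t$ elements. We study the system
\begin{equation}\label{eq:system}
f_k(x)=\sum_{\alpha\in S_k}\binom d\alpha^{1/2}\gamma_{k,\alpha}\,x^\alpha=0,\qquad k=1,\dots,n,
\end{equation}
where the $\gamma_{k,\alpha}$ are i.i.d.\ $\mathcal N(0,1)$, independent of the spectra. Points of $\R\mathrm P^n$ are represented by unit vectors, and $\sigma$ is the uniform probability on $\R\mathrm P^n$. A fewnomial often vanishes on entire coordinate hyperplanes, so zeros are counted, as usual, in $\T=\{x_0\cdots x_n\ne0\}$. For a Borel set $B\subset\T$, let $\cZ(B)$ be the number of solutions of \eqref{eq:system} in $B$, and put
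\[
\cE_n(d,t)=\E\,\cZ(\T).
\]
Let $\omega_n$ be the volume of the unit ball of $\R^n$. Let $\chi_n=\E|\vartheta_1-\vartheta_1'|$, where $\vartheta,\vartheta'$ are independent uniform unit vectors of $\R^n$. Define
\begin{equation}\label{eq:constants}
\nu_n=\frac n2\,\chi_n\,\omega_n^{1/n}\,\Gamma\Big(2-\frac1n\Big),\qquad
\kappa_n=\pi^{\frac{n-1}2}\,\Gamma\Big(\frac{n+1}2\Big)\,\nu_n^n .
\end{equation}
For instance, $\kappa_1=1$, $\kappa_2=8/\pi$ and $\kappa_3=\frac43\pi^2\Gamma(\frac53)^3\approx9.68$.

\begin{theorem}\label{thm:main1}
Fix $n\ge1$.
\begin{enumerate}[(i)]
\item There are $c,C>0$, depending only on $n$, such that for all $d$ and $t$
\[
c\min\{t,d^{n/2}\}\le \cE_n(d,t)\le C\min\{t,d^{n/2}\}.
\]
\item If $t\to\infty$ and $t/d^{n/2}\to0$, then $\cE_n(d,t)\sim\kappa_n t$.
\item If $t\to\infty$, then $\cE_n(d,t)\sim d^{n/2}$ if and only if $t/d^{n/2}\to\infty$.
\end{enumerate}
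\end{theorem}

Both regimes, and the transition between them, are described by a single function.

\begin{definition}\label{def:phi}
Let $\Pi_\lambda$ be a Poisson process of intensity $\lambda>0$ in $\R^n$. Let $a_1,\dots,a_n$ be the eigenvalues of the covariance matrix $\Sigma_\lambda$ of the probability on $\Pi_\lambda$ with weights proportional to $e^{-|z|^2/2}$. We set
\[
\phi_n(\lambda)=\frac{\E\,E_2(a_1,\dots,a_n)}{E_2(1,\dots,1)} .
\]
By rotational invariance, $\phi_n(\lambda)=\E\sqrt{\langle\Sigma_\lambda\theta,\theta\rangle}$ for every unit vector $\theta$.
\end{definition}

\begin{theorem}\label{thm:main2}
Fix $n\ge1$. As $t\to\infty$, uniformly in $d$ and in the Borel set $B\subset\T$,
\[
\E\,\cZ(B)=d^{n/2}\int_B\phi_n\Big(n!\,\frac{t}{d^{n/2}}\,|x_0\cdots x_n|\Big)^n\,d\sigma(x)+o\big(\min\{t,d^{n/2}\}\big).
\]
\end{theorem}

It remains to consider a fixed number of monomials. Let $\Delta$ be the open simplex of probability vectors in $\R^{n+1}$, and let $\KL(a\|p)=\sum_i a_i\log(a_i/p_i)$. For a finite set $X\subset\Delta$, let $W(X)$ be the set of $p\in\Delta$ such that $\min_{a\in X}\KL(a\|p)$ is attained at least twice. This is the union of the walls of the Voronoi diagram of $X$ for the relative entropy, see \cite{BNN}.

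\begin{theorem}\label{thm:fixed}
Fix $n\ge1$ and $t\ge2$. Let $X_1,\dots,X_n$ be independent samples, each made of $t$ independent uniform points of $\Delta$. Then
\[
\cE_n(\infty,t):=\lim_{d\to\infty}\cE_n(d,t)=\E\,\#\big(W(X_1)\cap\dots\cap W(X_n)\big)\in(0,\infty).
\]
Moreover, $\cE_1(\infty,t)=t-1$, and $\cE_n(\infty,t)\sim\kappa_nt$ as $t\to\infty$.
\end{theorem}

To pass from Theorem \ref{thm:main2} to Theorem \ref{thm:main1}, we need the following description of $\phi_n$.

\begin{proposition}\label{pr:phi}
The function $\phi_n$ is continuous and $0<\phi_n<1$. It tends to $1$ as $\lambda\to\infty$, and $\phi_n(\lambda)\sim\pi\nu_n\lambda^{1/n}$ as $\lambda\to0$. In particular, $\phi_n(\lambda)$ is bounded above and below by constant multiples of $\min\{1,\lambda^{1/n}\}$.
\end{proposition}

\subsection{Structure of the paper}
Section \ref{sec:remarks} compares the results with the literature. Section \ref{sec:prel} sets up the metrics and some elementary estimates. In Section \ref{sec:proofs} we prove Theorem \ref{thm:main2}, then Theorem \ref{thm:fixed}, and finally Theorem \ref{thm:main1}. Proposition \ref{pr:phi} is proved, independently of Section \ref{sec:proofs}, in Appendix \ref{app}.

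\section{Remarks}\label{sec:remarks}
\subsection{Main novelties}
\subsubsection{Comparison with earlier bounds}
Recent work on random real fewnomials keeps the spectra fixed. It covers equations with a common support \cite{BET}, and unit variances in one variable \cite{JPSZ} and in several \cite{Bur}. The result that applies to \eqref{eq:system} is \cite[Theorem 1.1]{ETT}, which allows arbitrary supports and variances and yields $\cE_n(d,t)\le\binom t2^n$. Theorem \ref{thm:main1} lowers the exponent of $t$ from $2n$ to $1$, and gives a matching lower bound and the leading constant. For $n\ge2$, this is also far below Kushnirenko's number $(t-1)^n$, which is the sharp bound for tropical systems \cite{Bih}.

Even the bound $O(d^{n/2})$ is not a formal consequence of the dense case. Mathis \cite{Mat}, who studied exponential sums through their Adler--Taylor metric, showed that the density of zeros is not monotone in the spectrum.

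\subsubsection{Homothety on average}
At a given point, $g^f$ is the covariance of the exponents, weighted by the variances of the monomials. When $t\ll d^{n/2}$, one monomial usually dominates and $g^f$ is very small. The expected number of zeros then comes from the rare event that two monomials are comparable, in which case $g^f$ is large and nearly of rank one. Thus $g^f$ is not close to a multiple of the round metric. We show that the \emph{mean} of the associated norm is close to a multiple of the round norm, after discarding a negligible event (Proposition \ref{pr:bulk}), and that this is enough.

\subsection{Further remarks}
\subsubsection{Location of the zeros}
By Theorem \ref{thm:main2}, the normalized expected zero measure tends to $\sigma$ if $t\gg d^{n/2}$. If $1\ll t\ll d^{n/2}$, it tends to the probability with density proportional to $|x_0\cdots x_n|$. Under the latter, $(x_0^2,\dots,x_n^2)$ is uniform in $\Delta$.

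\subsubsection{Borrowed ingredients}
Lemma \ref{lem:compare} is the monotonicity of mixed volumes of zonoids, see \cite{Vit,MS}. The reduction to binomials in Lemma \ref{lem:pairs} follows \cite{ETT}. Lemma \ref{lem:net} is a standard $\e$-net estimate. The mechanism of Theorem \ref{thm:fixed} is that of patchworking \cite{Stu}, and the same entropy-weighted maximum governs the complex zeros in \cite{SZ}. The constant $\nu_n$ is the classical intensity of the line sections of a Poisson--Voronoi tessellation \cite{Mol}, although we do not use this fact.

\subsubsection{Scope}
Our results concern expectations in a fixed dimension. We do not obtain a closed form for $\phi_n(\lambda)$ at finite $\lambda$, nor any information on the worst case.

\section{Preliminaries}\label{sec:prel}
From now on, $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line.

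\subsection{The Adler--Taylor metric of a fewnomial}
The law of \eqref{eq:system} is invariant under permutations and sign changes of the variables. We may therefore work in the positive orthant, one of the $2^n$ components of $\T$. We describe its points either by $p=(x_0^2,\dots,x_n^2)\in\Delta$, or by $\rho\in\R^n$, where $\rho_i=\log(x_i/x_0)$. In vector operations we drop the coordinate of index $0$, so that $\Lambda\subset\Z^n$. For $\alpha\in S\subset\Lambda$, put
\[
b_p(\alpha)=\binom d\alpha p^\alpha=\binom d\alpha p_0^d\,e^{2\langle\alpha,\rho\rangle},\qquad
q^S_p(\alpha)=\frac{b_p(\alpha)}{\sum_{\beta\in S}b_p(\beta)} .
\]
Normalized to unit variance, a fewnomial with spectrum $S$ is $\sum_{\alpha\in S}\gamma_\alpha\sqrt{q_p^S(\alpha)}$. Differentiating in $\rho$, we find its Adler--Taylor metric, possibly degenerate:
\begin{equation}\label{eq:AT}
g^S_p(v,v)=\Var_{q_p^S}\langle\alpha,v\rangle,\qquad v\in\R^n .
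\end{equation}
In the same coordinates, the round metric is $g_p=(p_i\delta_{ij}-p_ip_j)_{1\le i,j\le n}$, and $\det g_p=p_0\cdots p_n$. Since $b_p$ is the multinomial law, $g^\Lambda=d\,g$.

Let $U_p(\alpha)=d\KL(\alpha/d\,\|\,p)$. We have $b_p(\alpha)=b_{\alpha/d}(\alpha)e^{-U_p(\alpha)}$, and $\alpha$ is a mode of $b_{\alpha/d}$. Hence
\begin{equation}\label{eq:types}
M^{-1}e^{-U_p(\alpha)}\le b_p(\alpha)\le e^{-U_p(\alpha)} .
\end{equation}

\subsection{The Kac--Rice density}
Condition on the spectra. By Sard's theorem, the zeros in $\T$ are almost surely nondegenerate. The Kac--Rice formula (\cite[Theorem 6.2]{AW}, or \cite[Theorem 2.1]{ETT} in this setting) states that for Borel subsets $B$ of the positive orthant
\begin{equation}\label{eq:KR}
\E[\cZ(B)\mid S_1,\dots,S_n]=\int_BJ\,d\rho,\qquad J=(2\pi)^{-n/2}\,\E|\det(\xi_1,\dots,\xi_n)|,
\end{equation}
where the $\xi_k\sim\mathcal N(0,g_p^{S_k})$ are independent. Note that $\E|\langle\xi_k,v\rangle|=\sqrt{2/\pi}\,g_p^{S_k}(v,v)^{1/2}$.

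When all spectra equal $\Lambda$, the density $J^\Lambda$ is a constant multiple of $d^{n/2}\sqrt{\det g_p}$. The case $d=1$ fixes the constant:
\begin{equation}\label{eq:SS}
J^\Lambda\,d\rho=d^{n/2}\,d\sigma .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\mu_k,\mu_k'$, for $k=1,\dots,n$, be finite measures on $\R^n$ with finite first moments. If $\int|\langle\xi,v\rangle|\,d\mu_k\le\int|\langle\xi,v\rangle|\,d\mu_k'$ for all $k$ and $v$, then
\[
\int|\det|\,d\mu_1\cdots d\mu_n\le\int|\det|\,d\mu_1'\cdots d\mu_n' .
\]
\end{lemma}
\begin{proof}
The determinant is linear in each column, so we can replace the measures one at a time.
\end{proof}

Call \emph{selection} a choice $\tau$ of an unordered pair $\{\alpha_k,\beta_k\}\subset S_k$ for every $k$. Write $q_k=q_p^{S_k}$, $D_\tau=|\det(\alpha_1-\beta_1,\dots,\alpha_n-\beta_n)|$ and
\[
J_\tau=\pi^{-n}D_\tau\prod_k\sqrt{q_k(\alpha_k)q_k(\beta_k)},\qquad y_k=\frac12\log\frac{b_p(\alpha_k)}{b_p(\beta_k)} .
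\]

\begin{lemma}\label{lem:pairs}
We have $\max_\tau J_\tau\le J\le\sum_\tau J_\tau$. If $D_\tau\neq0$, then $\rho\mapsto y$ is an affine bijection with Jacobian $D_\tau$, and
\begin{equation}\label{eq:cosh}
\sqrt{q_k(\alpha_k)q_k(\beta_k)}\le\frac1{2\cosh y_k}\le e^{-|y_k|}.
\end{equation}
Consequently, $\int J_\tau\,d\rho\le2^{-n}$ and $\int J\,d\rho\le t^{2n}$.
\end{lemma}
\begin{proof}
By \eqref{eq:AT}, $g_p^{S_k}(v,v)=\sum_{\{\alpha,\beta\}}q_k(\alpha)q_k(\beta)\langle\alpha-\beta,v\rangle^2$. The square root of this sum lies between the largest of the square roots of its terms and their sum. Lemma \ref{lem:compare} gives the first claim. Inequality \eqref{eq:cosh} follows from $q_k(\alpha_k)+q_k(\beta_k)\le1$. Finally, $\int_\R dy/(2\cosh y)=\pi/2$.
\end{proof}

\subsection{Facts on standard deviations}
Let $A$ be a countable set with summable positive weights, normalized to a probability $q$. Write $\sd_A(h)$ for the standard deviation of $h\colon A\to\R$. It is a seminorm in $h$.

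\begin{lemma}\label{lem:sd}
\begin{enumerate}[(a)]
\item Multiplying each weight by a factor in $[e^{-\delta},e^\delta]$ multiplies $\sd_A(h)$ by a factor in $[e^{-2\delta},e^{2\delta}]$.
\item $\sd_A(h)\le\sum_{\{a,b\}}\min\{q_a/q_b,\,q_b/q_a\}^{1/2}\,|h_a-h_b|$.
\item If $A'\subset A$ is finite and nonempty, and $D=\max_{A'}|h|$, then
\[
|\sd_A(h)-\sd_{A'}(h)|\le\sum_{a\in A\setminus A'}\sqrt{q_a}\,(|h_a|+D).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The identity $\sd_A(h)^2=\sum_{\{a,b\}}q_aq_b(h_a-h_b)^2$ gives (a) and (b). It also gives
\[
\sd_A(h)\ge q(A')\sd_{A'}(h)\ge\sd_{A'}(h)-D\,q(A\setminus A').
\]
For the other half of (c), bound $\sd_A(h)$ by the $L^2(q)$ distance from $h$ to its mean over $A'$, and use the triangle inequality.
\end{proof}

Fix a unit vector $\theta$. For a configuration $\Xi\subset\R^n$, let $s(\Xi)$ be the standard deviation of $\langle z,\theta\rangle$ for the weights $e^{-|z|^2/2}$, with $s(\emptyset)=0$. Thus $\phi_n(\lambda)=\E\, s(\Pi_\lambda)$. We will use the elementary bound
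\begin{equation}\label{eq:gauss}
\int_r^\infty(1+u)^{k+1}e^{-(u^2-r^2)/4}\,du\le C(1+r)^k,\qquad r\ge0,\quad 0\le k\le2n .
\end{equation}
List the points $z_1,z_2,\dots$ of $\Pi_\lambda$ by increasing norm $r_1<r_2<\dots$, and let $T_j=\sum_{i>j}r_ie^{-(r_i^2-r_1^2)/4}$. Given $z_1,\dots,z_j$, the other points form a Poisson process outside the ball of radius $r_j$. By Lemma \ref{lem:sd}(c) and \eqref{eq:gauss},
\begin{equation}\label{eq:tail}
|s(\Pi_\lambda)-s(\{z_1,\dots,z_j\})|\le2T_j,\qquad
\E[T_j\mid z_1,\dots,z_j]\le C\lambda(1+r_j)^{n-1}e^{-(r_j^2-r_1^2)/4}.
\end{equation}

\subsection{Facts on random spectra}
Put
\[
L=\log t,\qquad K=\min\{t^{1/n},\sqrt d\}.
\]
We have $(d+1)^n/n!\le M\le(d+1)^n$ and $t\le M$, so $K\ge ct^{1/(2n)}$. In particular, every fixed power of $L$ is $o(K)$. We write $X\lesssim Y$, or $X=\tO(Y)$, if $|X|\le L^CY$ for all large $t$. All asymptotic notation is uniform in $d$.

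A \emph{box} is a product of $n$ intervals of integers. Let $\cG$ be the event that each $S_k$ meets every box $Q\subset\Lambda$ with $|Q|\ge L^2M/t$.

\begin{lemma}\label{lem:net}
As $t\to\infty$, we have $t^{2n}\,\P(\cG^c)\to0$. Hence $\E\big[\one_{\cG^c}\int J\,d\rho\big]\to0$.
\end{lemma}
\begin{proof}
Divide $\Z$ into intervals of $h=\lceil d/t\rceil$ points. Every side of $Q$ has at least $L^2(d+1)/(n!\,t)$ points. For large $t$, either $h=1$ or this number exceeds $4h$. In both cases $Q$ contains a box $Q'$ aligned with the grid, with $|Q'|\ge2^{-n}|Q|$. There are at most $(t+2)^{2n}$ aligned boxes in $\Lambda$, and
\[
\P(S_k\cap Q'=\emptyset)\le(1-|Q'|/M)^t\le\exp(-2^{-n}L^2).
\]
We conclude by a union bound and Lemma \ref{lem:pairs}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:main2}}
We first discard the zeros close to the coordinate hyperplanes, where we can afford to lose powers of $L$. We then compute the mean Adler--Taylor norm at the remaining points.

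\subsubsection{First part: near the coordinate hyperplanes}
\begin{proposition}\label{pr:boundary}
There is $C_0=C_0(n)$ with the following property. Fix $A>0$ and let $\e=L^{-A}$. For all large $t$, the expected number of zeros in $\T$ with $\min_ix_i^2\le\e$ is at most $L^{C_0}\sqrt\e\,K^n$.
\end{proposition}
\begin{proof}
In this proof the exponents hidden in $\lesssim$ do not depend on $A$. By symmetry and Lemma \ref{lem:net}, it suffices to bound $\E[\one_\cG\int_\Omega J\,d\rho]$, where
\[
\Omega=\{p\in\Delta:\ p_0=\max_ip_i,\ \ p_1=\min_ip_i\le\e\}.
\]
We take $t$ so large that $\e d\ge1$.

\emph{Step 1: the relevant exponents lie in a box.}
Let $\mu_i=dp_i$ and $I_\mu(u)=u\log(u/\mu)-u+\mu$, so that $U_p(\alpha)=\sum_{i=0}^nI_{\mu_i}(\alpha_i)$. The function $I_\mu$ is convex and satisfies
\begin{gather*}
0\le I_\mu(u)\le(u-\mu)^2/\mu,\qquad I_\mu(\lfloor\mu\rfloor)\le1,\\
I_\mu(\mu+w)=\int_0^w\log(1+u/\mu)\,du\le I_\mu(\mu-w),
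\end{gather*}
the last inequality for $0\le w\le\mu$. For $H\ge1$ and $1\le i\le n$, define $w_i>0$ by $I_{\mu_i}(\mu_i+w_i)=H$. It is increasing in $\mu_i$ and in $H$. By convexity, multiplying $H$ by a factor at least $1$ multiplies $w_i$ by at most that factor. Also,
\[
\sqrt{2H\mu_i}\le w_i\le\sqrt{2H\mu_i}+2H .
\]
Put $\ell_i=1+\min\{w_i,d\}$ and $V(H)=\ell_1\cdots\ell_n$. Then $\sqrt{\mu_i}\le\ell_i\le C\sqrt{Hd}$ and $\ell_1\le\ell_i$.

Let $H_0=L^2d/K^2$. Since $H_0\ge L^2$ and $d\le t^2H_0$, we have $\log(tM)=o(H_0)$. Let $H=H(p)$ be the least $H\ge H_0$ such that $V(H)\ge L^3M/t$. It exists because $V$ is continuous and eventually equals $(d+1)^n$. We use this value of $H$ from now on.

Consider the box
\[
\lfloor\mu_i\rfloor\le\alpha_i\le\lfloor\mu_i\rfloor+\frac{\ell_i-1}{n(n+1)},\qquad i=1,\dots,n .
\]
It lies in $\Lambda$, because $\mu_0\ge d/(n+1)$. It has at least $cV(H)\ge L^2M/t$ points. On it, $I_{\mu_i}(\alpha_i)\le H$ for $i\ge1$, and $I_{\mu_0}(\alpha_0)\le(\sum_i\ell_i)^2/\mu_0\le CH$. Hence there is $C_1=C_1(n)$ such that, on $\cG$,
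\begin{equation}\label{eq:top}
\max_{\alpha\in S_k}b_p(\alpha)\ge M^{-1}e^{-C_1H}\qquad\text{for every }k .
\end{equation}
Let $C_2=C_1+2$ and $Q(p)=\{\alpha\in\N^n:|\alpha_i-\mu_i|\le C_2\ell_i,\ 1\le i\le n\}$. Every $\alpha\in\Lambda\setminus Q(p)$ has $U_p(\alpha)\ge C_2H$. By \eqref{eq:types} and \eqref{eq:top}, on $\cG$,
\begin{equation}\label{eq:outside}
q_k(\alpha)\le Me^{-2H}\le e^{-H_0}\qquad\text{for all }\alpha\in S_k\setminus Q(p).
\end{equation}
Call $p\in\Omega$ \emph{sparse} if $t\le d^{n/2}$ or $H(p)>H_0$, and \emph{dense} otherwise.

\emph{Step 2: sparse points.}
If $H>H_0$, then $V(H)=L^3M/t$. If $H=H_0$ and $t\le d^{n/2}$, then $V(H)\le C(H_0d)^{n/2}=CL^nd^n/t$. Thus at every sparse point
\begin{equation}\label{eq:V}
M/t\le V(H)\lesssim M/t .
\end{equation}
Let $\delta_i$ be the power of two in $[2C_2\ell_i,4C_2\ell_i)$. Then $Q(p)$ is contained in a box $\prod_i[j_i\delta_i,(j_i+2)\delta_i]$ with integers $0\le j_i\le\mu_i/\delta_i$. Choose one such box for each sparse $p$, and let $\mathcal Q$ be the resulting deterministic family.

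By \eqref{eq:V}, $cd/t\le\delta_i\le Cd$, so at most $CL^n$ shapes $(\delta_1,\dots,\delta_n)$ occur. We count the positions of a given shape in two ways. First, $\delta_1\le CV(H)^{1/n}\lesssim dt^{-1/n}$, so $\delta_1\le\e d$ for large $t$. As $\mu_1\le\e d$ and $\mu_i\le d$, the number of positions is at most $C\e d^n/\prod_i\delta_i\le C\e t$. Second, $\delta_i\ge\sqrt{\mu_i}$ gives $j_i\le\sqrt{\mu_i}$, so the number of positions is at most $C\sqrt\e\,d^{n/2}$. Therefore
\[
|\mathcal Q|\lesssim\sqrt\e\,K^n .
\]

We now use $J\le\sum_\tau J_\tau$. A selection whose $2n$ exponents all lie in one box of $\mathcal Q$ contributes at most $1$ to the integral. Each $Q\in\mathcal Q$ has $|Q|\lesssim M/t$, so $\E|S_k\cap Q|^2\lesssim1$. By independence, the expected number of such selections is at most
\[
\sum_{Q\in\mathcal Q}\prod_k\E|S_k\cap Q|^2\lesssim\sqrt\e\,K^n .
\]
Any other selection has, at each sparse $p$, an exponent outside $Q(p)$. Take the geometric mean of the bounds given by \eqref{eq:outside} and \eqref{eq:cosh}. On $\cG$, this yields
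\[
J_\tau\le D_\tau\,e^{-H_0/4}e^{-(|y_1|+\dots+|y_n|)/2}.
\]
Together, these selections contribute at most $Ct^{2n}e^{-H_0/4}=o(1)$.

\emph{Step 3: dense points.}
Here $K=\sqrt d$, $d\le t^2$ and $H=H_0=L^2$. Work on $\cG$, and let $\Sigma_{k,i}$ be the variance of $\alpha_i$ under $q_k$. By \eqref{eq:outside},
\[
\sqrt{\Sigma_{k,i}}\le C_2\ell_i+d\sqrt{te^{-H_0}}\lesssim1+\sqrt{\mu_i}.
\]
By \eqref{eq:top}, we also have
\[
\Sigma_{k,i}\le d\sum_{\alpha\in S_k}q_k(\alpha)\alpha_i\le dMe^{C_1H}\sum_{\alpha\in\Lambda}b_p(\alpha)\alpha_i\le e^{C_2L^2}\mu_i .
\]
Since $\mu_i\le de^{2\rho_i}$, we obtain $\sqrt{\Sigma_{k,i}}\lesssim G(\rho_i)$, where
\[
G(u)=\sqrt d\,e^u+\min\{1,e^{C_2L^2}\sqrt d\,e^u\}.
\]
Expanding the determinant in \eqref{eq:KR} gives $J\lesssim\prod_iG(\rho_i)$. On $\Omega$ we have $\rho_i\le0$ and $e^{\rho_1}\le\sqrt{(n+1)\e}$. The second term of $G$ has integral $\tO(1)$ over $(-\infty,0]$. So the dense points contribute $\tO\big((1+\sqrt{\e d})\,d^{(n-1)/2}\big)=\tO(\sqrt\e\,K^n)$.
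\end{proof}

\subsubsection{Second part: the mean Adler--Taylor norm}
Fix $A=2C_0+2$ and $\e=L^{-A}$. From now on the exponents in $\lesssim$ may depend on this choice. Let $S$ be one of the spectra, and let $p$ satisfy $\min_ip_i\ge\e$. The eigenvalues of $g_p$ then lie in $[\e/(2n),1]$. Put $B_0=A+3$ and
\[
\lambda=n!\,t\,d^{-n/2}\sqrt{p_0\cdots p_n},\qquad R=L^{B_0}\max\{1,\lambda^{-1/n}\},\qquad z(\alpha)=(d\,g_p)^{-1/2}(\alpha-dp).
\]
These definitions give
\begin{equation}\label{eq:R}
R\lesssim\sqrt d/K,\qquad \log(tM)=o(R^2),\qquad 1/R=o(\phi_n(\lambda)).
\end{equation}
The second relation holds because $R\ge L^{B_0}$ and $d\le Ct^2R^2$. The third follows from Proposition \ref{pr:phi}.

We regard $U=U_p$ as a convex function of the real variable $z$. For $|z|\le3R$, we have $\alpha_i=dp_i(1+\tO(1/K))$ for $i=0,\dots,n$. The Hessian of $\KL(\cdot\|p)$ at $a$ is $g_a^{-1}$. Hence, on this ball,
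\begin{equation}\label{eq:hess}
U(0)=0,\qquad\nabla U(0)=0,\qquad\nabla^2U=\mathrm{Id}+\tO(1/K).
\end{equation}
For lattice points in the same ball, Stirling's formula gives
\begin{equation}\label{eq:stirling}
b_p(\alpha)=(2\pi d)^{-n/2}(p_0\cdots p_n)^{-1/2}\,e^{-U(z(\alpha))}\,(1+\tO(1/K)).
\end{equation}
The cubic terms of $U$ need not be small, so we remove them by a radial change of variables. On $\{|z|\le 2R\}$, let
\[
\Theta(z)=\sqrt{2U(z)}\,\frac z{|z|},\qquad\Theta(0)=0 .
\]
By \eqref{eq:hess}, $\Theta$ is injective, its image contains $\{|z|\le R\}$, and $|\Theta(z)-z|\lesssim|z|/K$. Its Jacobian is $(\sqrt{2U}/|z|)^{n-1}\,\partial_{|z|}\sqrt{2U}=1+\tO(1/K)$.

Attach to each $\alpha\in S$ an independent uniform vector $\upsilon_\alpha\in[0,1)^n$, and put $\tilde z_\alpha=z(\alpha+\upsilon_\alpha)$. Then $|\tilde z_\alpha-z(\alpha)|\lesssim d^{-1/2}$. Let $S'$ be the set of $\alpha\in S$ such that $|\tilde z_\alpha|\le2R$ and $\hat z_\alpha:=\Theta(\tilde z_\alpha)$ has norm at most $R$. Define
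\[
\Xi=\{\hat z_\alpha:\alpha\in S'\},\qquad \cG_p=\{\Xi\text{ has a point of norm at most }R/2\}.
\]
The ellipsoid $\{|z(\alpha)|\le R/4\}$ contains a box with at least $c(\e d)^{n/2}R^n\ge L^2M/t$ points. Therefore $\cG\subset\cG_p$.

\begin{proposition}\label{pr:bulk}
As $t\to\infty$, uniformly in $d$, in $v\in\R^n$ and in $p$ with $\min_ip_i\ge\e$,
\[
\E\Big[\one_{\cG_p}\sqrt{g_p^S(v,v)}\Big]=(1+o(1))\,\phi_n(\lambda)\sqrt{d\,g_p(v,v)} .
\]
\end{proposition}
\begin{proof}
We may assume that $\theta=(d\,g_p)^{1/2}v$ is a unit vector. By \eqref{eq:AT}, $s_S:=g_p^S(v,v)^{1/2}$ is the standard deviation of $\langle z(\alpha),\theta\rangle$ on $S$ for the weights $b_p$.

\emph{Step 1: replacing $S$ by $\Xi$.}
When $|\tilde z_\alpha|\le2R$, we have $|U(\tilde z_\alpha)-U(z(\alpha))|\lesssim R/\sqrt d\lesssim1/K$. Together with \eqref{eq:hess} and convexity, this shows that $U_p(\alpha)\ge R^2/2-1$ for every $\alpha\in S\setminus S'$. On $\cG_p$, some $\alpha\in S'$ has $U_p(\alpha)\le R^2/8+1$. By \eqref{eq:types},
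\[
q_p^S(\alpha)\le Me^{2-3R^2/8}\qquad\text{for }\alpha\in S\setminus S' .
\]
Moreover, $|z(\alpha)|\lesssim\sqrt d$ on $\Lambda$. By Lemma \ref{lem:sd}(c) and \eqref{eq:R}, passing from $S$ to $S'$ changes the standard deviation by at most $e^{-R^2/8}$.

On $S'$, by \eqref{eq:stirling}, the weights are proportional to $e^{-|\hat z_\alpha|^2/2}(1+\tO(1/K))$. Also, $|\hat z_\alpha-z(\alpha)|\lesssim(1+|\hat z_\alpha|)/K$. Define
\[
Y(\Xi)=\sum_{\{z,z'\}\subset\Xi}(1+|z|+|z'|)\,e^{-\left||z|^2-|z'|^2\right|/4}.
\]
Lemma \ref{lem:sd}(a),(b) gives $s(\Xi)\le Y(\Xi)$ and, on $\cG_p$,
\begin{equation}\label{eq:replace}
|s_S-s(\Xi)|\le\tO(1/K)\,Y(\Xi)+e^{-R^2/8},\qquad s_S\le3R .
\end{equation}

\emph{Step 2: the case $\lambda\ge L^{2B_0}$.}
Here $R=L^{B_0}$ and $\phi_n(\lambda)\to1$. For $j=0,1,2$, let
\[
N_j=\frac Mt\sum_{\alpha\in S}b_p(\alpha)\langle z(\alpha),\theta\rangle^j .
\]
Their means are exactly $1,0,1$. The variance formula for sampling without replacement gives
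\[
\Var N_j\le\frac Mt\,\Big(\max_\Lambda b_p\Big)\sum_{\alpha\in\Lambda}b_p(\alpha)\langle z(\alpha),\theta\rangle^{2j}\le\frac C\lambda .
\]
Indeed, $\max b_p\le C(d^np_0\cdots p_n)^{-1/2}$, by \eqref{eq:stirling} when $|z|\le3R$ and by \eqref{eq:types} and \eqref{eq:R} elsewhere. The sum is at most $4$ because, under $b_p$, the variable $\langle z,\theta\rangle$ has variance $1$ and is a sum of independent centered terms bounded by $1$.

It follows that $s_S^2=N_2/N_0-(N_1/N_0)^2$ tends to $1$ in probability. On $\{N_0\ge1/2\}$ we have $s_S^2\le2N_2$, which gives uniform integrability. By \eqref{eq:replace}, the event $\cG_p\cap\{N_0<1/2\}$ contributes at most $CR/\lambda\to0$. Since $\P(\cG_p)\to1$, we obtain $\E[\one_{\cG_p}s_S]\to1$.

\emph{Step 3: the case $\lambda\le L^{2B_0}$, sampling with replacement.}
Now $t\lesssim K^n$, so $t\le M/2$ for large $t$. The number $m=\lambda\omega_nR^n$ satisfies $L^2\le m\lesssim1$. By \eqref{eq:R}, it is enough to prove that $\E[\one_{\cG_p}s_S]=\phi_n(\lambda)+o(1/R)$.

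Draw i.i.d.\ uniform elements of $\Lambda$, each with its own vector $\upsilon$. Realize $S$ as the set of the first $t$ distinct values, keeping the vector of the first occurrence. Let $\Xi^*$ be built like $\Xi$ from the first $t$ draws, repetitions included. Only exponents in $\mathcal W=\{\alpha\in\Lambda:|z(\alpha)|\le3R\}$ affect these configurations, and $|\mathcal W|\le CmM/t$.

If $\Xi\ne\Xi^*$, then either two of the first $t$ draws coincide in $\mathcal W$, or one of the extra draws needed to complete $S$ falls in $\mathcal W$. The expected number of extra draws is $\sum_{j<t}j/(M-j)\le2t^2/M$. By a union bound and Wald's identity,
\[
\P(\Xi\ne\Xi^*)\le3t^2|\mathcal W|/M^2\lesssim t/M .
\]
Furthermore, $R^2t/M\lesssim K^{n-2}d^{1-n}\le K^{-n}$. Hence $R\,\P(\Xi\ne\Xi^*)=o(1/R)$.

For a configuration in the ball of radius $R$, let $F$ be equal to $s$ if some point has norm at most $R/2$, and to $0$ otherwise. Since $F\le R$, \eqref{eq:replace} gives
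\begin{equation}\label{eq:iid}
\big|\E[\one_{\cG_p}s_S]-\E F(\Xi^*)\big|\le\tO(1/K)\,\E Y(\Xi^*)+o(1/R).
\end{equation}

\emph{Step 4: comparison with the Poisson process.}
For a single draw, $\alpha+\upsilon$ has density $1/M$ on the dilated simplex. So the draw produces a point of $\Xi^*$ with density $\frac\lambda t(1+\tO(1/K))$ on the ball of radius $R$. Let $\Pi^R$ be the restriction of $\Pi_\lambda$ to that ball. On configurations with $j\le t$ points, the law of $\Xi^*$ has density
\[
\frac{t!}{(t-j)!\,t^j}\,\big(1+\tO(1/K)\big)^j\Big(1-\frac mt\big(1+\tO(1/K)\big)\Big)^{t-j}e^m
\]
with respect to the law of $\Pi^R$. The density vanishes for $j>t$. It equals $1+\tO(1/K)$ if $j\le10m$, and it is always at most $2^{j+1}$.

Let $N=|\Pi^R|$, a Poisson variable of mean $m$. Given $N$, the points are independent and uniform, so \eqref{eq:gauss} yields
\[
\E[Y(\Pi^R)\mid N]\le\frac{CN^2}{R^{2n}}\int_0^Rr^{n-1}(1+r)^{n-1}\,dr\le\frac{CN^2}R .
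\]
Moreover, $\E N^2\lesssim1$ and $\E[N^22^N\one_{N>10m}]\le Ce^{-10m}\,\E e^{2N}\to0$. Since $F\le Y$, we deduce
\begin{equation}\label{eq:poisson}
\E Y(\Xi^*)\lesssim1/R,\qquad \E F(\Xi^*)=\E F(\Pi^R)+o(1/R).
\end{equation}

Finally, we compare $F(\Pi^R)$ with $s(\Pi_\lambda)$. On $\{r_1\le R/2\}$, Lemma \ref{lem:sd}(c) bounds their difference by
\[
2\sum_{z\in\Pi_\lambda,\ |z|>R}|z|\,e^{-(|z|^2-R^2/4)/4},
\]
whose mean is at most $C\lambda R^{n-1}e^{-3R^2/16}=o(1/R)$. On $\{r_1>R/2\}$ we have $F=0$, and \eqref{eq:tail} with $j=1$ gives
\[
\E\big[s(\Pi_\lambda)\one_{r_1>R/2}\big]\le\frac CR\,\E\big[\lambda r_1^n\one_{r_1>R/2}\big]=o(1/R).
\]
The last equality holds because $\lambda\omega_nr_1^n$ is a standard exponential variable and $m\to\infty$. Thus $\E F(\Pi^R)=\phi_n(\lambda)+o(1/R)$. Together with \eqref{eq:iid} and \eqref{eq:poisson}, this proves the proposition.
\end{proof}

\subsubsection{Third part: conclusion}
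We may assume that $B$ lies in the positive orthant. By Proposition \ref{pr:phi}, $d^{n/2}\phi_n(\lambda)^n\le CK^n$ at every point. Hence the region $\{\min_ip_i<\e\}$ contributes $o(K^n)$ to the integral in the theorem. By Proposition \ref{pr:boundary} and the choice of $A$, it also contributes $o(K^n)$ to $\E\cZ(B)$.

On the remaining region, let $\cG_{k,p}$ be the event $\cG_p$ for the spectrum $S_k$. All these events contain $\cG$. By Lemma \ref{lem:net}, replacing $\E J$ with
\[
\E\Big[J\prod_k\one_{\cG_{k,p}}\Big]=(2\pi)^{-n/2}\,\E\big|\det(\one_{\cG_{1,p}}\xi_1,\dots,\one_{\cG_{n,p}}\xi_n)\big|
\]
changes the integral by $o(1)$. On the right, we average over the spectra and the auxiliary vectors as well, and the columns are independent. Let $\xi\sim\mathcal N(0,d\,g_p)$. Proposition \ref{pr:bulk} says that
\[
\E\big|\langle\one_{\cG_{k,p}}\xi_k,v\rangle\big|=(1+o(1))\,\phi_n(\lambda)\,\E|\langle\xi,v\rangle| ,
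\]
uniformly in $v$ and $p$. Applying Lemma \ref{lem:compare} in both directions, we get
\[
\E\Big[J\prod_k\one_{\cG_{k,p}}\Big]=(1+o(1))\,\phi_n(\lambda)^nJ^\Lambda .
\]
It remains to integrate, using \eqref{eq:SS} and $\sqrt{p_0\cdots p_n}=|x_0\cdots x_n|$. \qed

\medskip
For later use, set
\[
\Psi(u)=\int_\T\phi_n\big(n!\,u\,|x_0\cdots x_n|\big)^n\,d\sigma .
\]
We have $n!\int|x_0\cdots x_n|\,d\sigma=\Gamma(\frac{n+1}2)\pi^{-(n+1)/2}$. By Proposition \ref{pr:phi} and dominated convergence, $\Psi$ is continuous, $0<\Psi<1$, $\Psi(u)\to1$ as $u\to\infty$, and $\Psi(u)\sim\kappa_nu$ as $u\to0$. In particular, $\Psi(u)$ has the order of $\min\{1,u\}$. Theorem \ref{thm:main2} therefore gives
\begin{equation}\label{eq:global}
\cE_n(d,t)=(1+o(1))\,d^{n/2}\,\Psi\big(t/d^{n/2}\big)\qquad\text{as }t\to\infty,\text{ uniformly in }d .
\end{equation}

\subsection{Proof of Theorem \ref{thm:fixed}}
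Label the points of each spectrum in random order. As $d\to\infty$, the tuple $S_k/d$ converges in law to $X_k$. By Skorokhod's theorem, we may assume that it converges almost surely. We identify selections in the $S_k$ and in the $X_k$ through the labels.

The function $\KL(a\|p)+\log p_0=\sum_ia_i\log a_i-2\langle a,\rho\rangle$ is affine in $\rho$. Almost surely, for every selection $\tau=(\{a_k,a_k'\})_k$, the vectors $a_k-a_k'$ are linearly independent. The equations $\KL(a_k\|p)=\KL(a_k'\|p)$ then have a unique solution $p_\tau$. Almost surely, no third point of $X_k$ has the same divergence from $p_\tau$ as $a_k$, because $p_\tau$ depends only on the selected points.

Call $\tau$ \emph{winning} if, for every $k$, the selected pair minimizes $\KL(\cdot\|p_\tau)$ in $X_k$. The map $\tau\mapsto p_\tau$ is a bijection from the winning selections onto $\bigcap_kW(X_k)$.

Fix $\tau$. In the variables of Lemma \ref{lem:pairs},
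\[
J_\tau\,d\rho=\pi^{-n}\prod_k\sqrt{q_k(\alpha_k)q_k(\beta_k)}\,dy .
\]
By \eqref{eq:types}, $d^{-1}\log b_p(\alpha)\to-\KL(a\|p)$ when $\alpha/d\to a$, locally uniformly in $p$. So, for fixed $y$, the corresponding point $p$ tends to $p_\tau$. The product tends to $\prod_k(2\cosh y_k)^{-1}$ if $\tau$ is winning, and to $0$ otherwise. By \eqref{eq:cosh} and dominated convergence, $\int J_\tau\,d\rho$ tends to $2^{-n}$ in the first case and to $0$ in the second. The same holds for the integral over any fixed neighborhood of $p_\tau$.

We apply $J\le\sum_\tau J_\tau$ globally, and $J\ge J_\tau$ on disjoint neighborhoods of the winning points. This gives
\[
2^n\int J\,d\rho\longrightarrow\#\bigcap_kW(X_k)\qquad\text{almost surely.}
\]
The left-hand side is at most $2^nt^{2n}$, so the expectations converge.

To see that the limit is positive, let $\bar p$ be the barycenter of $\Delta$, and let $e_0,\dots,e_n$ be the standard basis. Take $a_k,a_k'=\bar p\pm\delta(e_k-e_0)$ for a small $\delta>0$, and place the other points at larger divergence from $\bar p$. This selection is winning, and it remains so under small perturbations.

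If $n=1$, the Voronoi cells are $t$ nonempty intervals, so $\#W(X_1)=t-1$. The asymptotics as $t\to\infty$ follow by letting $d\to\infty$ in \eqref{eq:global}. \qed

\subsection{Proof of Theorem \ref{thm:main1}}
Statements (ii) and (iii) follow from \eqref{eq:global} and the properties of $\Psi$. So does (i) for $t\ge t_0(n)$.

For $t<t_0$, we have $1\le\min\{t,d^{n/2}\}\le t_0$, and the upper bound follows from Lemma \ref{lem:pairs}. With positive probability, each $S_k$ contains the origin and the $k$-th basis vector of $\Z^n$, in which case $J\ge J_\tau>0$ for the corresponding selection. Thus $\cE_n(d,t)>0$ for every admissible $d$. By Theorem \ref{thm:fixed}, this sequence has a positive limit, so its infimum is positive. This proves the lower bound for the finitely many remaining values of $t$. \qed

\appendix
\section{Proof of Proposition \ref{pr:phi}}\label{app}
Write $s=s(\Pi_\lambda)$. Clearly $s>0$ almost surely.

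\emph{The second moment.}
Let $h(u)$ be the mean of $\langle z,\theta\rangle$ on $\Pi_\lambda$ for the weights $e^{-|z-u\theta|^2/2}$. Then $h'(u)=s(\Pi_\lambda-u\theta)^2$. By stationarity, the law of $h(u)-u$ does not depend on $u$. This variable is integrable, since $|h(0)|\le r_1+T_1$. Tonelli's theorem gives
\begin{equation}\label{eq:second}
\E s^2=\E[h(1)-h(0)]=1 .
\end{equation}
By \eqref{eq:tail}, the conditional mean of $s$ given $\{r_1\le1,\ r_2\ge r\}$ tends to $0$ as $r\to\infty$. So $s$ is not constant, and \eqref{eq:second} implies $\phi_n<1$.

Realize $\Pi_\lambda$ as $\lambda^{-1/n}\Pi_1$. Then $s$ is almost surely continuous in $\lambda$, and it is uniformly integrable by \eqref{eq:second}. Hence $\phi_n$ is continuous.

\emph{Large intensity.}
For $j=0,1,2$, the sums
\[
\lambda^{-1}(2\pi)^{-n/2}\sum_{z\in\Pi_\lambda}\langle z,\theta\rangle^je^{-|z|^2/2}
\]
have means $1,0,1$ and variances at most $C/\lambda$. Therefore $s\to1$ in probability as $\lambda\to\infty$. By \eqref{eq:second}, $\phi_n(\lambda)\to1$.

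\emph{Small intensity.}
Let $\lambda\le1$. Given $r_1$, the density of $r_2$ is at most $n\omega_n\lambda r^{n-1}$. By \eqref{eq:tail} and \eqref{eq:gauss},
\[
\E T_2\le C\lambda^2\,\E(1+r_1)^{2n-2}\le C\lambda^{2/n}=o(\lambda^{1/n}).
\]
It is thus enough to find the asymptotics of the mean of
\[
s(\{z_1,z_2\})=\frac{|\langle z_1-z_2,\theta\rangle|}{2\cosh\big((r_2^2-r_1^2)/4\big)} .
\]
The directions of $z_1$ and $z_2$ are independent and uniform. The rescaled radii $u_i=\lambda^{1/n}r_i$ have joint density $(n\omega_n)^2(u_1u_2)^{n-1}e^{-\omega_nu_2^n}$ on $\{0<u_1<u_2\}$. Substitute $u_2=u$ and $u_1=u-\lambda^{2/n}x$. Then
\[
\frac{\E\, s(\{z_1,z_2\})}{\lambda^{1/n}}=(n\omega_n)^2\int_0^\infty\!\!\int_0^{\lambda^{-2/n}u}\frac{\E|u_1\vartheta_1-u\vartheta_1'|}{2\cosh\big(x(u_1+u)/4\big)}\,(u_1u)^{n-1}e^{-\omega_nu^n}\,dx\,du .
\]
The integrand is dominated by $2u^{2n-1}e^{-xu/4}e^{-\omega_nu^n}$, which is integrable. As $\lambda\to0$ we have $u_1\to u$, and $\int_0^\infty dx/(2\cosh(xu/2))=\pi/(2u)$. The limit is therefore
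\[
\frac\pi2\,\chi_n\,(n\omega_n)^2\int_0^\infty u^{2n-2}e^{-\omega_nu^n}\,du=\frac\pi2\,\chi_n\,n\,\omega_n^{1/n}\,\Gamma\Big(2-\frac1n\Big)=\pi\nu_n .
\]
This completes the proof. \qed

\end{document}
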